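# Singular continuous spectrum for perturbations of the Laplacian on the Sierpinski lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Laplacian of the Sierpinski lattice has pure point spectrum of Lebesgue measure zero. Sabot asked whether the spectrum stays pure point when the conductances and masses of the elementary triangle are slightly changed. We show that it does not. For every choice of these data invariant under one reflection, we determine the almost sure Lebesgue decomposition. For a generic such choice the spectrum is almost surely purely singular continuous. It has positive Lebesgue measure, and an absolutely continuous component appears exactly on the lattices containing an infinite straight row perpendicular to the mirror. We also prove that the renormalization map of the gasket without symmetry has maximal asymptotic degree.

**AMS classification:** 47A10 (28A80, 37F10, 82B44)

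**Key words:** Spectral theory of Schrödinger operators, Sierpinski gasket, singular continuous spectrum, renormalization, fractal graphs.

## Introduction

Rammal and Toulouse [RT, R] found that the spectrum of the Laplacian on the Sierpinski lattice is governed by a quadratic polynomial. It consists of a Julia set of Lebesgue measure zero and of isolated eigenvalues (see also [FS]). Teplyaev [T] proved that it is pure point, however the triangle is blown up to an infinite lattice.

Sabot [S1] extended the theory to all finitely ramified self-similar lattices. He expressed the density of states $\mu$, and the density $\mu^{ND}$ of compactly supported eigenfunctions, through the iterates of a rational map. The main problem he left open is the Lebesgue decomposition of the spectrum for a random blow-up. His memoir closes with a test case: perturb slightly the conductances and masses of the Sierpinski triangle. He expected the asymptotic degree $d_\infty$ of the map to be maximal, and asked whether the spectrum remains pure point.

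We first describe the model. The elementary triangle has a horizontal base with corners $1,2$ and an apex $3$. It carries conductances $A=(a_{12},a_{13},a_{23})$ and masses $b=(b_1,b_2,b_3)$, which are repeated on every unit triangle. The standard Laplacian has equal conductances and equal masses. We call $(A,b)$ *mirror symmetric* if $a_{13}=a_{23}$ and $b_1=b_2$. A sequence $\omega\in\{1,2,3\}^{\mathbb N}$ specifies the blow-up, and hence an operator $H_\omega$. We prove the following.

- For every mirror symmetric $(A,b)$ and almost every $\omega$, there is no absolutely continuous spectrum, and the compactly supported eigenfunctions span the point spectral subspace (Theorem 4.1). So the density of states splits as
$$\mu^{ac}=0,\qquad \mu^{pp}=\mu^{ND},\qquad \mu^{sc}=\mu-\mu^{ND},$$
and each part is computed from the renormalization map by [S1, Theorem 3.1].
- For generic mirror symmetric $(A,b)$ there is no compactly supported eigenfunction. **The spectrum is then almost surely purely singular continuous** (Theorem 5.1). Such data exist arbitrarily near the standard ones, so the answer to Sabot's question is negative. His expectation $d_\infty=3$ also follows.
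- For an open set of data, with no symmetry imposed, the spectrum has positive Lebesgue measure, and $H_\omega$ has absolutely continuous spectrum whenever $\omega$ contains finitely many 3's (Theorem 6.1). This set contains the generic mirror symmetric data.

For perturbations with no symmetry at all, we do not determine the almost sure spectral type.

Eigenvalues are excluded by an inequality on five consecutive cells of a horizontal row. It is in the tradition of Gordon's method of repetitions [G] and of the palindrome method [HKS]. Those methods use that a chain has a two-dimensional space of solutions. Here every cell of the row exchanges flux with the rest of the lattice through its apex, and the inequality holds whatever this flux is.

Absolute continuity is excluded by showing that the spectral measure of an apex is pure point. An apex is then a barrier at almost every energy, and we conclude in the spirit of Simon and Spencer [SS]. The same barriers isolate the horizontal rows, which behave like the limit periodic operators of Pastur and Tkachenko [PT].

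Continuous spectrum was known for self-similar operators on intervals [S3, CT]. For the standard Laplacian it was known on exceptional Sierpinski graphs [T, Q]. Anisotropic gaskets were studied at the bottom of the spectrum in [HHW], and their transport properties were examined numerically in [JCC].

Parts 1 and 2 contain definitions and standard facts. Part 3 computes the renormalization map and the spectral measure of the apex. Parts 4, 5 and 6 prove the three theorems.

## 1. Definitions and basic results

### 1.1. The lattice and the operator

Set $F_0=\{1,2,3\}$. The lattice $F_{n+1}$ is made of three copies of $F_n$. For $i\ne j$, corner $j$ of copy $i$ is identified with corner $i$ of copy $j$. Corner $i$ of $F_{n+1}$ is corner $i$ of copy $i$. Given $\omega$, we regard $F_n$ as copy number $\omega_{n+1}$ in $F_{n+1}$, and set $F_\infty=\bigcup F_n$. The copies of $F_n$ in $F_\infty$ are the *$n$-cells*. "Almost surely" refers to independent uniform digits.

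Fix positive numbers $a_{xy}$ and $b_x$. Let $A$ be the matrix of the form $\sum_{x<y}a_{xy}(f(x)-f(y))^2$ on $F_0$. For a union $D$ of cells, $A_D$ and $b_D$ denote the sums of the copies of $A$ and $b$ on its 0-cells. We put
$$\|f\|_D^2=\sum_x|f(x)|^2b_D(x),\qquad H_\omega=b_{F_\infty}^{-1}A_{F_\infty}\ \text{ on } L^2(F_\infty,b_{F_\infty}).$$
Thus $\|f\|^2$ is the sum of $\|f\|_C^2$ over the $n$-cells $C$.

N.B.: Our sign is opposite to that of [S1], so $H_\omega\ge0$. If $\omega$ is eventually constant, the lattice has one boundary point, and $H_\omega$ carries the Neumann condition there.

A function $f$ is a *solution* on a cell $C$, at energy $\lambda$, if $(A_C-\lambda b_C)f$ vanishes off the corners. Its values at the corners are the *fluxes* $\partial f$. Values and fluxes at the corners form the *Cauchy data*. Solutions on adjacent cells glue to a solution when their values agree and their fluxes add up to zero.

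If $\lambda$ is not a Dirichlet eigenvalue of $F_n$, the fluxes are obtained from the corner values by a symmetric matrix $Q_n(\lambda)$. We write $G_D(x,y;z)$ for the entries of $(A_D-zb_D)^{-1}$, with $G_n=G_{F_n}$ and $G_\omega=G_{F_\infty}$. The restriction of $G_n$ to the corners is $Q_n^{-1}$.

### 1.2. The density of states and Neumann–Dirichlet eigenfunctions

A nonzero solution on $F_n$ with zero Cauchy data is a *Neumann–Dirichlet (N-D) eigenfunction*. Extended by zero, it is an eigenfunction of $H_\omega$. Let $\mathcal H_{ND}$ be the closed span of these functions.

Let $\chi_D$ be multiplication by $b_D/b_{F_\infty}$, and let $P_\omega$ be the spectral resolution of $H_\omega$. We use two facts from [S2].

- The density of states is $\mu=\mathbb E\operatorname{Tr}(\chi_{F_0}P_\omega(\cdot))$. Restricting $P_\omega$ to $\mathcal H_{ND}$ gives $\mu^{ND}$. Restricting it to the spectral subspaces defines $\mu^{ac},\mu^{sc},\mu^{pp}$.
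- The set $\Sigma=\operatorname{supp}\mu$ is the essential spectrum of every $H_\omega$. It is almost surely the whole spectrum.

The next lemma is a standard boundary count (compare [LV]).

**Lemma 1.1.** *For each fixed $\lambda$, almost surely $\ker(H_\omega-\lambda)\subset\mathcal H_{ND}$.*

*Proof.* Let $\Pi$ be the projection on $\ker(H_\omega-\lambda)\cap\mathcal H_{ND}^\perp$. The restriction to $F_n$ of a vector in its range is a solution orthogonal to the N-D eigenfunctions, so it is determined by its Cauchy data. The range therefore has an orthonormal basis of which at most six vectors are nonzero on $F_n$. Hence $\operatorname{Tr}(\chi_{F_n}\Pi)\le6$.

Changing $\omega_1,\dots,\omega_n$ only moves $F_0$ among the 0-cells of $F_n$. So
$$\mathbb E\operatorname{Tr}(\chi_{F_n}\Pi)=3^n\,\mathbb E\operatorname{Tr}(\chi_{F_0}\Pi)$$
for all $n$. Both sides must vanish, and $\Pi=0$ almost surely. $\Box$

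## 2. Preliminaries

A *Herglotz matrix* is a holomorphic map $h$ from the upper half-plane to complex symmetric matrices, with $\operatorname{Im}h\ge0$. We write $h(\lambda)$ for its boundary values. Convergence in measure refers to $\mathbf m(d\lambda)=d\lambda/\pi(1+\lambda^2)$. A sequence $h_n$ is *tight* if $\sup_n\mathbf m(\|h_n\|\ge R)\to0$ as $R\to\infty$. The letter $\kappa$ denotes constants that may change from line to line.

**Lemma 2.1** (Kolmogorov). *A Herglotz matrix satisfies $\mathbf m(\|h\|\ge R)\le\kappa\|h(i)\|/R$, where $\kappa$ depends only on its size.*

*Proof.* By polarization we may take $h$ scalar. The function $h/(h+iR)$ is bounded and holomorphic. Its real part is nonnegative, and is at least $1/2$ where $|h|\ge R$. Its mean for $\mathbf m$ is its value at $i$, which has modulus at most $|h(i)|/R$. $\Box$

Passing from the half-plane to the real line, as in the next lemma, is an idea of the value distribution theory of Breimesser and Pearson [BP].

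**Lemma 2.2.** *Let $h_n$ be Herglotz matrices of fixed size, with $h_n(i)$ bounded. Suppose $h_n(z)e_1\to g(z)e_1$ for every $z$ in the upper half-plane. Then $h_n(\lambda)e_1\to g(\lambda)e_1$ in measure on the set where $g(\lambda)$ is real.*

*Proof.* Put $U_n=(h_n-i)(h_n+i)^{-1}$ and $\gamma=(g-i)/(g+i)$. Then $\|U_n\|\le1$ and
$$(h_n+i)(U_n-\gamma)e_1=(1-\gamma)(h_n-g)e_1.$$
So $U_ne_1\to\gamma e_1$ in the half-plane. These functions are uniformly bounded, hence their boundary values converge weakly in $L^2(\mathbf m)$. On the set where $g$ is real the limit has norm one, so the convergence is strong there. Since $h_n$ is tight by Lemma 2.1, the identity gives the claim. $\Box$

The operators $b_D^{-1}A_D$ are uniformly bounded. Expanding the resolvent at infinity and applying Vitali's theorem gives, for $\operatorname{Im}z>0$:

- $G_{D_n}(x_n,y_n;z)\to0$ if the distance from $x_n$ to $y_n$ tends to infinity;
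- $G_{D_n}(x_n,x_n;z)\to G_D(x,x;z)$ if $(D_n,x_n)$ agrees with $(D,x)$ on larger and larger balls.

Moreover, the restriction of $G_D(i)$ to a finite set is bounded and has imaginary part bounded below. Both bounds are uniform in $D$ and locally uniform in $(A,b)$. Hence the same holds for $-Q_n(i)$.

## 3. The renormalization map. Spectral measure of the apex

### 3.1. The map

Take a solution on $F_{n+1}$ and let $\Phi_{iy}$ be its value at corner $y$ of copy $i$. The identifications say that $\Phi$ is a symmetric matrix. With $Q=Q_n$, the flux of copy $i$ at corner $y$ is $(\Phi Q)_{iy}$. The gluing conditions therefore read
$$\Phi Q+Q\Phi=2\operatorname{diag}(\beta_1,\beta_2,\beta_3),\tag{3.1}$$
where $\beta$ is the vector of fluxes of $F_{n+1}$. The corner values of $F_{n+1}$ are $f_i=\Phi_{ii}$.

In the rest of this part $(A,b)$ is mirror symmetric. Put $e_\pm=(e_1\pm e_2)/\sqrt2$. In the basis $(e_+,e_3,e_-)$,
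$$Q_n=\begin{pmatrix}\alpha_n&\tau_n\\ \tau_n&\delta_n\end{pmatrix}\oplus u_n,\qquad Q_n^{-1}=\begin{pmatrix}p_n&r_n\\ r_n&q_n\end{pmatrix}\oplus v_n .$$
With $a=a_{12}$ and $c=a_{13}$, the initial values are
$$\alpha_0=c-\lambda b_1,\quad \delta_0=2c-\lambda b_3,\quad \tau_0=-\sqrt2\,c,\quad u_0=2a+c-\lambda b_1.\tag{3.2}$$

We drop the index $n$ and use a prime for level $n+1$. In the new basis $f_+=(\Phi_{++}+\Phi_{--})/\sqrt2$ and $f_-=\sqrt2\,\Phi_{+-}$, and (3.1) splits into
$$\begin{gathered}
u\Phi_{--}=\beta_+/\sqrt2,\\
\alpha\Phi_{++}+\tau\Phi_{+3}=\beta_+/\sqrt2,\qquad(\alpha+\delta)\Phi_{+3}+\tau(\Phi_{++}+f_3)=0,\qquad \tau\Phi_{+3}+\delta f_3=\beta_3,\\
(\alpha+u)\Phi_{+-}+\tau\Phi_{-3}=\sqrt2\,\beta_-,\qquad \tau\Phi_{+-}+(\delta+u)\Phi_{-3}=0.
\end{gathered}$$
Solving for the fluxes, with $\zeta=\tau^2/(\alpha+\delta)$ and $\tilde\alpha=\alpha-\zeta$, we get
$$\alpha'=\frac{2u\tilde\alpha}{u+\tilde\alpha},\quad \tau'=-\frac{\sqrt2\,u\zeta}{u+\tilde\alpha},\quad \delta'=\delta-\zeta-\frac{\zeta^2}{u+\tilde\alpha},\quad u'=\frac12\Big(u+\alpha-\frac{\tau^2}{\delta+u}\Big).\tag{3.3}$$
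Solving for the values, with $\rho=r^2/(p+q)$, we get
$$p'=\tfrac12(p-\rho+v),\qquad r'=\rho/\sqrt2,\qquad q'=q-\rho.\tag{3.4}$$
In particular no $r_n$, and so no $\tau_n$, vanishes identically.

The middle line of the system describes two copies of the $2\times2$ block placed in series. When $\tau\ne0$, this block has a transfer matrix $L\in SL_2$:
$$\binom{\beta_+}{f_+}=L\binom{-\beta_3}{f_3},\qquad L=-\frac1\tau\begin{pmatrix}\alpha&\alpha\delta-\tau^2\\1&\delta\end{pmatrix}.$$
Writing $L\cdot u$ for the Möbius action, the map becomes
$$L'=\frac1{\sqrt2}\begin{pmatrix}2&0\\1/u&1\end{pmatrix}L^2,\qquad u'=\frac{u+L\cdot u}2.\tag{3.5}$$

### 3.2. The apex

The functions $q_n$ converge in the upper half-plane to $g_3$, the Green function at the apex of the lattice $\omega=(3,3,\dots)$.

**Proposition 3.1.** *The function $g_3$ is the Stieltjes transform of a pure point measure. In particular $g_3(\lambda)$ is real for almost every $\lambda$.*

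*Proof.* Fix $x\in\mathbb R$, and let $\hat h$ denote the coefficient of $1/(x-z)$ in a function $h$ with at most a simple pole at $x$. The matrix $\left(\begin{smallmatrix}\hat p&\hat r\\ \hat r&\hat q\end{smallmatrix}\right)$ is nonnegative. When $\hat q>0$, set $\theta=|\hat r|/\hat q$. We follow $\hat q$ under (3.4).

- If $\hat p=\hat q=0$, then $\hat q'=-\hat\rho$ and $\hat r'=\hat\rho/\sqrt2$. So either $\hat q'=0$ or $\theta'=1/\sqrt2$.
- If $\hat q=0<\hat p$, then $\hat r=\hat\rho=0$ and $\hat q'=0$.
- If $\hat q>0$, then $\hat p\ge\theta^2\hat q$, so $0\le\hat\rho=\hat r^2/(\hat p+\hat q)\le\hat q\,\theta^2/(1+\theta^2)$. Hence
$$\hat q/(1+\theta^2)\le\hat q'\le\hat q,\qquad \theta'\le\theta^2/\sqrt2 .$$

Once positive, $\hat q_n(x)$ is thus nonincreasing; call its limit $\hat q_\infty(x)$. If $x$ is not a pole of $q_0$, the values of $\theta^2$ from the first level where $\hat q>0$ are at most $2^{-1},2^{-3},2^{-7},\dots$. The product of the factors $1+\theta^2$ is then less than 2, so $\hat q_n(x)\le2\hat q_\infty(x)$ for all $n$.

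The measure $\sigma_n=\sum_x\hat q_n(x)\delta_x$ has mass $1/b_3$. By Fatou's lemma $\sum_x\hat q_\infty(x)<\infty$. We have shown that
$$\sigma_n\le\sigma_0+2\sum_x\hat q_\infty(x)\delta_x .$$
The weak limit of $\sigma_n$ obeys the same bound, so it is pure point. $\Box$

## 4. The almost sure spectral type

### 4.1. The main theorem

**Theorem 4.1.** *Let $(A,b)$ be mirror symmetric.*

*i) If $\omega_n=3$ for infinitely many $n$, then $H_\omega$ has no absolutely continuous spectrum.*

*ii) Almost surely, every eigenfunction of $H_\omega$ belongs to $\mathcal H_{ND}$.*

*Consequently $\mu^{ac}=0$, $\mu^{pp}=\mu^{ND}$ and $\mu^{sc}=\mu-\mu^{ND}$.*

### 4.2. Proof of ii)

Let $\mathcal E$ be the countable set of energies which, for some $n$, are Dirichlet eigenvalues of $F_n$ or zeros of $\tau_n$. A solution $f$ on a cell splits as $f^++f^-$, its even and odd parts under the mirror of that cell. These parts are orthogonal solutions.

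**Lemma 4.2.** *Let $\lambda\notin\mathcal E$ be real. Let $C_{-2},\dots,C_2$ be $n$-cells such that corner 2 of $C_i$ is corner 1 of $C_{i+1}$, and let $f$ be a real solution of $H_\omega f=\lambda f$. Put $Y=\|f^-\|_{C_0}$. If $Y>0$, $\varepsilon\le1/6$ and $\|f\|_{C_i}\le\varepsilon Y$ for $i=\pm1,\pm2$, then*
$$\|f^+\|_{C_0}\le12\,\varepsilon Y.$$

*Proof.* Put $u=u_n(\lambda)$. On $C_i$, the values of $f$ at corners 1 and 2 have the form $m_i\mp d_i$, and the fluxes there have the form $j_i\mp ud_i$. The gluing conditions are
$$m_{i+1}-m_i=d_i+d_{i+1},\qquad j_i+j_{i+1}=u(d_{i+1}-d_i).\tag{4.1}$$

The odd solutions form a line, so $\|f^-\|_{C_i}$ is a fixed multiple of $|d_i|$. Hence $|d_i|\le\varepsilon|d_0|$ for $i\neq0$.

Since $\tau_n(\lambda)\ne0$, each $(m,j)\in\mathbb R^2$ is the value and flux at a base corner of exactly one even solution. Let $|(m,j)|$ be the $L^2$ norm of that solution. This defines a norm on $\mathbb R^2$, and $|(m_i,j_i)|\le\varepsilon Y$ for $i\ne0$. Put
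$$X=|(d_0,0)|+|(0,ud_0)|.$$

By (4.1),
$$2(m_1,0)=(m_1,j_1)+(m_2,j_2)-\big(d_1+d_2,\;u(d_2-d_1)\big).$$
Therefore
$$|(m_1,0)|\le\varepsilon(X+Y),\qquad |(0,j_1)|\le\varepsilon(X+2Y).$$
The same bounds hold for $m_{-1}$ and $j_{-1}$. Again by (4.1),
$$2d_0=m_1-m_{-1}-d_1-d_{-1},\qquad 2ud_0=j_{-1}-j_1+u(d_1+d_{-1}).$$
This gives $X\le3\varepsilon(X+Y)$, so $X\le6\varepsilon Y\le Y$. Finally
$$(m_0,j_0)=(m_1,0)-(0,j_1)-\big(d_0+d_1,\;u(d_0-d_1)\big),$$
whose norm is at most $\varepsilon(2X+3Y)+(1+\varepsilon)X\le12\varepsilon Y$. $\Box$

Almost surely, $(\omega_n,\omega_{n+1},\omega_{n+2},\omega_{n+3})=(1,1,2,1)$ for infinitely many $n$. For such $n$, the cell $F_n$ is the third of the eight $n$-cells along the base of $F_{n+3}$. So Lemma 4.2 applies with $C_0=F_n$.

Suppose $f$ is a real eigenfunction of norm one with eigenvalue $\lambda\notin\mathcal E$. Along these $n$, we have $\|f\|_{F_{n-1}}\to1$, and the norm of $f$ on all other cells tends to zero. The mirror of $F_n$ sends $F_{n-1}$ to a different cell, because $\omega_n=1$. So $f$ is asymptotically orthogonal on $F_n$ to its mirror image, and both $\|f^+\|_{F_n}^2$ and $\|f^-\|_{F_n}^2$ tend to $1/2$. This contradicts Lemma 4.2 with $\varepsilon=1/24$.

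All eigenvalues therefore lie in $\mathcal E$. This set is countable and does not depend on $\omega$, so Lemma 1.1 concludes the proof. $\Box$

### 4.3. Proof of i)

Fix a vertex $x$, and let $n\to\infty$ along the indices with $\omega_{n+1}=3$. Suppose first that $\omega$ is not eventually equal to 3. Then the distance from $x$ to the apex of $F_n$ tends to infinity.

Let $D_n$ be the union of the $n$-cells other than $F_n$. Let $\mathcal G$ and $\tilde{\mathcal G}$ be the restrictions of $G_n$ and $G_{D_n}$ to the three corners of $F_n$. Let $w$ be the vector of the values $G_n(y,x)$ at these corners. Denote by $\xi$ the vector of fluxes of $G_\omega(\cdot,x)$, computed in $D_n$. Matching the values at the corners gives
$$(\mathcal G+\tilde{\mathcal G})\xi=w,\qquad G_\omega(x,x)=G_n(x,x)-w^t\xi.\tag{4.2}$$
On the real axis $G_n$ is real. So for almost every $\lambda$,
$$\operatorname{Im}G_\omega(x,x;\lambda)=\xi^*(\operatorname{Im}\tilde{\mathcal G})\,\xi.\tag{4.3}$$

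By Lemma 2.1 and the bounds of Part 2, the sequences $w$, $\tilde{\mathcal G}$, $(\mathcal G+\tilde{\mathcal G})^{-1}$ and $(\mathcal G_{33}+\tilde{\mathcal G}_{33})^{-1}$ are tight. Hence $\xi$ is tight.

As $\omega_{n+1}=3$, corners 1 and 2 of $F_n$ are apexes of cells of $D_n$. Proposition 3.1 and Lemma 2.2 show that $\tilde{\mathcal G}e_k\to g_3e_k$ in measure for $k=1,2$. Thus all entries of $\operatorname{Im}\tilde{\mathcal G}$, except possibly the $(3,3)$ entry, tend to zero in measure.

Now apply Lemma 2.2 to $G_n$ on the corners and $x$, with the apex as first index. It shows that $\mathcal G_{31}$, $\mathcal G_{32}$ and $w_3$ tend to zero in measure. The third row of the first equation in (4.2) then gives $\xi_3\to0$ in measure.

So the right side of (4.3) tends to zero in measure. The left side does not depend on $n$, hence vanishes almost everywhere. As $x$ is arbitrary, there is no absolutely continuous spectrum.

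If $\omega$ is eventually 3, then for large $n$ the set $D_n$ meets $F_n$ only at corners 1 and 2. The same argument applies with the third index removed. $\Box$

## 5. Neumann–Dirichlet eigenvalues and the asymptotic degree

**Theorem 5.1.** *For mirror symmetric $(A,b)$ outside a countable union of proper algebraic subsets, there is no N-D eigenfunction. For these data $H_\omega$ has almost surely purely singular continuous spectrum.*

The second assertion follows from the first and Theorem 4.1. As in [S1, Chapter 4], the first depends on which hypersurfaces the renormalization map contracts.

Let $\mathcal Y=SL_2(\mathbb C)\times\mathbb P^1$. A point $(L,u)$ defines a three-dimensional space of Cauchy data: $L$ gives the even part, and $\beta_-=uf_-$ gives the odd part. Consider assignments of data from this space to the 0-cells of $F_n$ that satisfy the gluing conditions and have zero Cauchy data at the three outer corners. Let $Z_n\subset\mathcal Y$ be the algebraic set of points for which a nonzero assignment exists.

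Let $g$ be the map (3.5). It is regular on
$$\mathcal Y^*=\mathcal Y\setminus\big(\{u=0\}\cup\{u=\infty=L\cdot\infty\}\big).$$

**Lemma 5.2.** *The set $\mathcal Y^*$ does not meet $Z_1$. If $y\in\mathcal Y^*\cap Z_{n+1}$, then $g(y)\in Z_n$.*

*Proof.* Take an assignment on $F_1$ with zero outer data. We may assume it is even or odd. Copy 1 has zero data at its corner 1. Since $L$ is invertible, a cell with zero data at both base corners has zero data at its apex.

In the even case, the flux of copy 1 at its corner 2 vanishes. As $u\ne0$, so does its value there.

In the odd case, the value of copy 1 at its corner 2 vanishes. If $u\ne\infty$, so does its flux. If $u=\infty$, the odd data on copy 3 have zero values, so copy 1 has zero value at its apex as well. As $L\cdot\infty\neq\infty$, the flux at corner 2 again vanishes.

In each case copy 1 carries zero data, and then so do copies 2 and 3. This proves the first claim.

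The six gluing equations in nine unknowns have a solution space of dimension at least three. On $\mathcal Y^*$ this space injects into the outer Cauchy data, and its image is isotropic by Green's identity. So it has dimension exactly three and varies continuously. Its image is the space defined by $g(y)$ on a dense set, by (3.5), and hence on all of $\mathcal Y^*$. Restricting an assignment on $F_{n+1}$ to the corners of its 1-cells proves the second claim. $\Box$

**Lemma 5.3.** *No $Z_n$ contains a hypersurface.*

*Proof.* We first treat the irreducible hypersurfaces $V_1=\{u=0\}$ and $V_2=\{\operatorname{tr}L=0\}$, by finding in each a point outside every $Z_n$. If the data come from a real matrix $Q\ge0$, an assignment with zero outer data has zero energy. So its values on every 0-cell lie in $\ker Q$.

In $V_1$, take a positive definite even block with $\tau\ne0$. Then $\ker Q$ is spanned by $(1,-1,0)$. The function vanishes at every apex and has constant modulus along each horizontal row of 0-cells. Each maximal row ends at an apex or at an outer corner, so the function is zero.

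In $V_2$, take $\alpha=\delta=0$, $\tau=-1$, $u=2$. This point is in $\mathcal Y^*$. Its image has $\alpha'=4$, $\delta'=2$, $\tau'=2\sqrt2$, $u'=3/4$. This matrix is nonnegative with kernel spanned by $(1,1,-2)$. A function lying in that kernel on every cell, and vanishing at one vertex, is zero. Lemma 5.2 then applies.

Next we study the fibres of $g$ on $\mathcal Y^*\setminus V_2$. Fix $(L',u')$, with $L'=(l_{ij})$. By (3.5), $u$ determines $L^2$. It then determines $L=(L^2+1)/\operatorname{tr}L$ up to sign. For finite $u$ this gives
$$L\cdot u=\frac{(l_{11}+\sqrt2)u+l_{12}}{2l_{21}u+h-l_{12}/u},\qquad h=2l_{22}-l_{11}+\sqrt2 .$$
After clearing denominators, $L\cdot u=2u'-u$ is a polynomial equation in $u$. Comparing coefficients, it can be trivial only in two cases:

- $l_{21}=0$, $l_{22}=-\sqrt2$ and $u'=0$;
- $l_{12}=l_{21}=h=0$ and $u'=\infty$.

So the fibres are finite except over a set of dimension one, where they have dimension at most one. Since $\dim\mathcal Y=4$, any irreducible hypersurface $V\neq V_1,V_2$ has an image $g(V\cap\mathcal Y^*)$ of dimension three.

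If $V\subset Z_{n+1}$, this image lies in $Z_n$ by Lemma 5.2. As $Z_0$ is empty, the lemma follows by induction. $\Box$

*Proof of Theorem 5.1.* Normalize $b_1=1$. An N-D eigenvalue $\lambda$ of $F_n$ is nonzero, and the point (3.2) then lies in $Z_n$. For $\lambda\ne0$ and $c\ne0$, the map $(a,c,b_3,\lambda)\mapsto(L,u)$ is injective. So the preimage of $Z_n$ has dimension at most two. Its projection to the space of $(a,c,b_3)$ lies in a proper algebraic subset. $\Box$

**Corollary 5.4.** *For the Sierpinski gasket with trivial symmetry group, $d_\infty=3$. Moreover $\mu^{ND}=0$ for generic $(A,b)$.*

*Proof.* By [S1, Theorem 4.1 and Proposition 4.4], either $d_\infty<3$ and $\mu^{ND}=\mu$ for all $(A,b)$, or $d_\infty=3$ and $\mu^{ND}=0$ generically. Theorem 5.1 rules out the first case. $\Box$

## 6. Absolutely continuous spectrum along the rows

**Theorem 6.1.** *There is an open set $\mathcal U$ of pairs $(A,b)$ which contains all mirror symmetric pairs outside a proper algebraic subset of them, and has the following property. For $(A,b)\in\mathcal U$, there is a set of energies of positive Lebesgue measure contained in the absolutely continuous spectrum of $H_\omega$, for every $\omega$ with finitely many 3's. In particular $\Sigma$ has positive Lebesgue measure.*

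In the basis $(e_1,e_2,e_3)$, and without assuming symmetry, write
$$Q_n=\begin{pmatrix}K_n&t_n\\ t_n^t&\delta_n\end{pmatrix},\qquad \Delta_n=(K_n)_{11}-(K_n)_{22},$$
where $K_n$ is the $2\times2$ block of the base. The vector $t_n$ couples the base to the apex.

### 6.1. The initial interval

Let $(A,b)$ be mirror symmetric and let $\lambda_0$ be the zero of $u_0$. Assume that at $\lambda_0$ the level-zero quantities
$$\delta,\qquad\alpha+\delta,\qquad\tilde\alpha,\qquad\alpha\delta-\tau^2,\qquad 2^k\delta+\tilde\alpha\quad(1\le k\le4)$$
are nonzero. By (3.2), $(\alpha,\delta,\tau)$ at $\lambda_0$ ranges over an open set, so this excludes only a proper algebraic subset.

By (3.3), at $\lambda_0$ and for $1\le n\le5$,
$$\alpha_n=\tau_n=0,\qquad\delta_n=\frac{\alpha\delta-\tau^2}{\tilde\alpha},\qquad u_n=\frac{\alpha\delta-\tau^2}{2^n\delta},$$
and no denominator in these five steps vanishes. Hence $\tau_5=O((\lambda-\lambda_0)^{16})$.

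The zero of $\alpha_5$ at $\lambda_0$ is simple, since $-\alpha_5$ is Herglotz. So $\det K_5=\alpha_5u_5$ has a simple zero there, while $\Delta_5=0$. For small $\eta$, consider the energies at distance between $\eta$ and $2\eta$ from $\lambda_0$, on the side where $\det K_5<0$. They form an interval $I$ of length $\eta$, free of poles of $Q_5$, on which
$$|t_5|<\eta^{14},\qquad \Delta_5^2+4\det K_5<-\eta^2.\tag{6.1}$$
For fixed $\eta$, these inequalities persist for all nearby data, symmetric or not. The constants of the next section are locally uniform in $(A,b)$. We fix $\eta$ small in terms of them, and let $\mathcal U$ be the union of the resulting neighbourhoods.

### 6.2. Iteration

Put $R_n=2^{n-5}\eta^{-2}$. Let $\Gamma$ be the set of $\lambda\in I$ which are not Dirichlet or Neumann eigenvalues of any $F_n$, and for which
$$\|K_n\|,\quad\|(K_n+\delta_n)^{-1}\|,\quad|\operatorname{tr}K_n|^{-1}\ \le R_n\qquad\text{for all }n\ge5.$$
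Up to sign these are Herglotz functions, bounded at $i$ uniformly in $n$. By Lemma 2.1, $I\setminus\Gamma$ has measure at most $\kappa\eta^2$. So $\Gamma$ has positive measure.

Fix $\lambda\in\Gamma$, drop the index $n$, and write $\Phi=\left(\begin{smallmatrix}\Psi&s\\ s^t&f_3\end{smallmatrix}\right)$. Equation (3.1) becomes
$$(K+\delta)s=-(\Psi+f_3)t,\qquad \beta_3=\delta f_3+t\cdot s,\qquad K\Psi+\Psi K+ts^t+st^t=2\operatorname{diag}(\beta_1,\beta_2).$$
The off-diagonal entry of the last equation is
$$(\operatorname{tr}K)\Psi_{12}=-K_{12}(f_1+f_2)-t_1s_2-t_2s_1.$$
When $R|t|$ is small, these equations give
$$|s|\le\kappa R^3|t|\,(|f_1|+|f_2|+|f_3|).\tag{6.2}$$
Substituting in the fluxes, we obtain
$$|t'|\le\kappa R^3|t|^2,\qquad K'=\begin{pmatrix}K_{11}&0\\0&K_{22}\end{pmatrix}-\frac{K_{12}^2}{\operatorname{tr}K}\begin{pmatrix}1&1\\1&1\end{pmatrix}+O(R^5|t|^2).$$
The main term of $K'$ has norm $O(R^3)$. It has the same determinant as $K$ and the same difference of diagonal entries.

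Set $y_n=R_n^5|t_n|$, so that $y_5\le\eta^4$. For small $\eta$, induction gives
$$y_{n+1}\le y_n^2,\qquad|\det K_{n+1}-\det K_n|+|\Delta_{n+1}-\Delta_n|\le y_n^2.$$
Hence the quadratic forms
$$\mathcal Q_n(f,\beta)=\beta^2-\Delta_nf\beta-(\det K_n)f^2$$
converge to a form $\mathcal Q$, with error $O(y_n^2)$. By (6.1) and $|\Delta_5|\le2\eta^{-2}$, the form $\mathcal Q$ is positive definite, uniformly on $\Gamma$. From now on constants may depend on $\eta$.

### 6.3. Proof of Theorem 6.1

If $(\beta_1,\beta_2)=K_k(f_1,f_2)$, a direct computation gives
$$\mathcal Q_k(f_1,\beta_1)=\mathcal Q_k(f_2,-\beta_2).\tag{6.3}$$
Indeed, with $K=K_k$, both sides equal $K_{12}^2(f_1^2+f_2^2)+K_{12}(\operatorname{tr}K)f_1f_2$.

Let $\omega$ have finitely many 3's. Take $m$ large, with $\omega_k\ne3$ for $k>m$. Let $n>m$ and let $f$ be a real solution on $F_n$ that vanishes at the apex. For $m\le k\le n$, let $z_k$ be its value at the apex of $F_k$. From its values and fluxes at the base corners of $F_k$, form
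$$N_k^1=\mathcal Q(f_1,\beta_1)^{1/2},\qquad N_k^2=\mathcal Q(f_2,-\beta_2)^{1/2},\qquad N_k=\max(N_k^1,N_k^2).$$
We have three estimates:

- $|N_k^1-N_k^2|\le\kappa y_k(N_k+|z_k|)$, by (6.3);
- $|z_k|\le\kappa y_k(N_{k+1}+|z_{k+1}|)$, by (6.2), since $z_k$ is a coordinate of $s$;
- $N_k\ge\min(N_{k+1}^1,N_{k+1}^2)$, since $F_k$ and $F_{k+1}$ share a base corner.

Starting from $z_n=0$, downward induction gives $|z_k|\le N_k$ and $N_k\ge(1-2\kappa y_{k+1})N_{k+1}$. For $m$ large enough, uniformly on $\Gamma$ and in $n$,
$$N_m\ge N_n/2.\tag{6.4}$$

The solutions vanishing at the apex form a plane. Choose one with zero flux at corner $\omega_n$ and with $N_n=1$. Its fluxes are bounded, and
$$f(x)=\sum_{y\ne\omega_n}G_n(x,y;\lambda)\,\partial f(y),$$
where the sum is over the other two corners of $F_n$. Their distance from $F_m$ tends to infinity.

Let $\Gamma'$ be the part of $\Gamma$ on which $G_\omega(x,x;\lambda)$ is real for all $x\in F_m$. By Lemma 2.2, the coefficients $G_n(x,y)$ above tend to zero in measure on $\Gamma'$. Along a subsequence, $f$ then tends to zero on $F_m$ for almost every $\lambda\in\Gamma'$. In view of (6.4), $\Gamma'$ is a null set.

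So almost every point of $\Gamma$ lies in the absolutely continuous spectrum of $H_\omega$, and hence in its essential spectrum $\Sigma$. Since both sets are closed, we may take for the set in the theorem the points of $\Gamma$ all of whose neighbourhoods meet $\Gamma$ in positive measure. $\Box$

**Remark 6.2.** For generic mirror symmetric data, Theorems 4.1 and 6.1 show that $H_\omega$ has absolutely continuous spectrum if and only if $\omega$ contains finitely many 3's. These are the lattices with an infinite horizontal row.

## 7. Remarks, questions and conjecture

For the standard Laplacian, $\alpha\delta-\tau^2$ vanishes at the energy $\lambda_0$ of Section 6.1, which is an N-D eigenvalue. A generic mirror symmetric perturbation removes this coincidence. The energy $\lambda_0$ then becomes the edge of a band carried by the horizontal rows.

The proof of Theorem 4.1 ii) does not use the explicit form of the renormalization map. It uses three corners, a mirror, and a row of cells joined two at a time along the base. It therefore applies to the gaskets obtained by dividing each side of the triangle into $k$ parts. There $\tau_n\not\equiv0$, because Green functions are positive at negative energies.

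Without any symmetry, Corollary 5.4 and Theorem 6.1 still hold. The proofs of Lemma 4.2 and Proposition 3.1 do not carry over, and the following statement remains open.

**Conjecture 7.1.** *For generic $(A,b)$ on the Sierpinski gasket, with no symmetry imposed, the spectrum of $H_\omega$ is almost surely purely singular continuous.*
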